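# The shadow-kink transition: exact multiplicity of minimizers and an exponentially small critical window

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the one-dimensional model of light–matter interaction in nematic liquid crystals, the zero of the minimizer is known to jump, in the limit $\epsilon\to0$, from the edge of the illuminated zone to its centre at forcing $a=\sqrt2$. We show that for every $\epsilon>0$ the transition is continuous. There are exactly two minimizers below a threshold $a_c(\epsilon)<\sqrt2$, and exactly one at or above it. We find the sharp asymptotics of the exponentially small number $\sqrt2-a_c(\epsilon)$, and the position of the kink throughout the transition. We also classify the minimal solutions of the second Painlevé equation.

## 1. Setting and previous results

For $\epsilon,a>0$ consider
$$E(u)=\int_{\mathbb R}\frac\epsilon2u'^2-\frac{\mu}{2\epsilon}u^2+\frac1{4\epsilon}u^4-afu,\qquad u\in H^1(\mathbb R),$$
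under the hypotheses of [1], which we assume throughout:

- $\mu\in C^1\cap L^\infty$ is even, $\mu'<0$ on $(0,\infty)$, and $\mu(\xi)=0$ for some $\xi>0$;
- $f\in C\cap L^1\cap L^\infty$ is odd and positive on $(0,\infty)$.

The physical case is $f=-\mu'/2$. "Minimizer" always means global minimizer. The energy is invariant under $u(x)\mapsto-u(-x)$, and we call a minimizer $v$ *normalized* if $v(0)\le0$. Such a $v$ is negative on $(-\infty,z)$ and positive on $(z,\infty)$ for some $z\in[0,\infty]$ (see §3.1). Put
$$h=\sqrt2\,\epsilon,\qquad \mu_1=|\mu'(\xi)|,\qquad \ell=(\epsilon^2/\mu_1)^{1/3},\qquad y^\pm(s)=\pm\frac\ell h\,v\big(\pm(\xi+\ell s)\big),$$
$$a_*=\inf_{0\le x<\xi}\frac{\sqrt2\,\mu(x)^{3/2}}{3\int_x^\xi f\sqrt\mu},\qquad a^*=\sup_{0<x\le\xi}\frac{\sqrt2\,(\mu(0)^{3/2}-\mu(x)^{3/2})}{3\int_0^xf\sqrt\mu}.$$
In the physical case $a_*=a^*=\sqrt2$.

Clerc, Dávila, Kowalczyk, Smyrnelis and Vidal-Henriquez [1] fix $a$ and let $\epsilon\to0$. They prove that $z\to\xi$ if $a<a_*$ (the *shadow kink*) and $z\to0$ if $a>a^*$. They also prove that $y^\pm$ subconverge to minimal solutions of
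$$y''=sy+2y^3+\alpha,\tag{P}$$
with $\alpha=-af(\xi)/(\sqrt2\mu_1)$. Here *minimal* means minimizing $E_P=\int\frac12y'^2+\frac12sy^2+\frac12y^4+\alpha y$ under compactly supported perturbations.

Sourdis [2] proved that $z=\xi+O(\epsilon^{2/3})$ for $a<a_*$, when $\mu,f$ are $C^2$ near $\xi$. This gives a sign-changing minimal solution of (P) for $-\frac12<\alpha<0$. He left open whether that range is optimal and whether minimality can be proved by a calibration. Troy [6] had constructed sign-changing solutions for small $|\alpha|$. See [7] for numerics and [8] for related results on regular solutions.

The recent paper [3] treats profiles $\mu$ with several bumps. It locates the zeros away from the threshold values of $a$, and proves uniqueness for large $a$ or large $\epsilon$.

We use the following existence result.

**Known theorem** ([4]; [5] for $\alpha=0$). *For $\alpha>-\frac12$, the equation $q''=sq+2q^3-\alpha$ has a real solution $q_\alpha$ on $\mathbb R$ with $q_\alpha\sim\sqrt{-s/2}$ at $-\infty$ and $sq_\alpha\to\alpha$ at $+\infty$. Moreover $q_0(s)\sim\operatorname{Ai}(s)\sim\frac1{2\sqrt\pi}s^{-1/4}e^{-\frac23s^{3/2}}$ at $+\infty$.*

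Throughout, $\sim$ means that the ratio tends to $1$.

## 2. New results

The first theorem holds for every $\epsilon$. Its second part uses a condition that is satisfied in the physical case:
$$f/|\mu'|\ \text{ is nondecreasing on }(0,\infty).\tag{M}$$

**Theorem 1.** *Fix $\epsilon>0$.*

*(a) If $v_1,v_2$ are normalized minimizers for $a_1<a_2$, then $v_1<v_2$ on $(0,\infty)$. Hence $z_2\le z_1$, strictly if $0<z_1<\infty$. There is a threshold $a_c(\epsilon)\in[0,\infty]$, with $a_c\le\sup_{x>0}|\mu'|/(\sqrt2f)$, such that no minimizer is odd for $a<a_c$, while for $a>a_c$ the minimizer is unique and odd.*

*(b) Under (M), there are exactly two minimizers for $a<a_c$, and exactly one for $a\ge a_c$. The normalized minimizer (in $C^1_{loc}$) and $z\in[0,\infty]$ depend continuously on $a$. If $f=-\mu'/2$, then $a_c<\sqrt2$.*

The second theorem resolves the jump at $\sqrt2$. Let $A(x)=\sqrt2\int_x^\xi\sqrt\mu$.

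**Theorem 2.** *Let $f=-\mu'/2$, and suppose $\kappa=-\mu''(0)$ exists and is positive. As $\epsilon\to0$,*
$$\sqrt2-a_c(\epsilon)\sim\frac{4\mu_1\sqrt{\mu(0)}}{\pi\kappa\,\epsilon}\,e^{-A(0)/\epsilon}.\tag{1}$$
*If $\epsilon\to0$ and $a\to\sqrt2$ in any manner with $a<a_c(\epsilon)$, then*
$$\sqrt2-a\sim\frac{\sqrt2\,\mu_1}{\pi|\mu'(z)|}\Big(e^{-A(z)/\epsilon}-e^{-A(-z)/\epsilon}\Big).\tag{2}$$
*In particular, for each $\zeta\in(0,\xi)$, the choice $a=\sqrt2-e^{-A(\zeta)/\epsilon}$ gives $z\to\zeta$.*

**Theorem 3.** *For $\alpha\in\mathbb R$ and a real solution $y$ of (P) on $\mathbb R$, the following are equivalent:*

1. *$y$ is minimal;*
2. *$|y|\sim\sqrt{-s/2}$ at $-\infty$;*
3. *either $\alpha>-\frac12$ and $y=-q_\alpha$, or $\alpha<\frac12$ and $y=q_{-\alpha}$.*

*The linearization of (P) at such a $y$ has no nonzero bounded solution.*

Thus there are exactly two minimal solutions if $|\alpha|<\frac12$, and exactly one otherwise. In particular, the range in [2] is optimal. Existence of these minimal solutions was known [1, 2]. The new points are the completeness of the list, the calibration (9) below, and nondegeneracy in the sign-changing case.

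The last theorem sharpens [1, 2] for general $f$, without (M).

**Theorem 4.** *Let $\epsilon\to0$.*

*(a) If $a\to a_0>0$, every limit point of $z$ minimizes $W(\zeta)=\frac{2\sqrt2}3\mu(\zeta)^{3/2}-2a_0\int_\zeta^\xi f\sqrt\mu$ on $[0,\xi]$.*

*(b) For fixed $a<a_*$ and small $\epsilon$ there are exactly two minimizers. Without passing to subsequences, $y^-\to q_{-\alpha}$ and $y^+\to-q_\alpha$ in $C^1_{loc}$. Also $z=\xi+\ell(s_\alpha+o(1))$, where $s_\alpha$ is the point at which $q_\alpha$ changes sign.*

*(c) If $\lim_{x\downarrow0}|\mu'|/f$ exists, then $a_c(\epsilon)\to a^*$. So for $a>a^*$ and small $\epsilon$, the minimizer is unique and $z=0$ exactly.*

Part (a) is a routine extension of the argument in [1], included because we need it.

**Methods.** The main tool is the quantity $hu'+u^2-\mu$. For (P) it is the classical Hamiltonian variable. Completing the square with it is Bogomolny's trick; compare the impurity models in [9]. We also use a Topkis-type lattice argument. The identity (8) is a version of the Lassoued–Mironescu substitution [10], which was also used in [2]. Here we divide by the difference of two solutions.

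## 3. Proof of Theorem 1

### 3.1 Even and odd parts

Put $F=\sqrt2af$ and $G=-\mu'-F$. Then
$$J(u):=2\epsilon E(u)=\int\frac{h^2}2u'^2-\mu u^2+\frac12u^4-hFu.$$
Minimizers exist [1, Lemma 2.1]. They solve
$$h^2u''=2u(u^2-\mu)-hF,\tag{3}$$
and $u,u'\to0$ at $\pm\infty$. For fixed $\epsilon$, minimizers for $a_j\to a$ subconverge in $C^1_{loc}$ to a minimizer for $a$. This follows from (3) and the coercivity and lower semicontinuity proved in that lemma.

Write $v=\sigma-n$ with $\sigma$ odd and $n$ even. Then
$$J(v)=2\int_0^\infty\frac{h^2}2(\sigma'^2+n'^2)-\mu(\sigma^2+n^2)+\frac12(\sigma^4+n^4)+3\sigma^2n^2-hF\sigma,$$
and a minimizer satisfies
$$h^2\sigma''=2(\sigma^2+3n^2-\mu)\sigma-hF,\qquad h^2n''=2(n^2+3\sigma^2-\mu)n.\tag{4}$$
Replacing $\sigma$ by $|\sigma|$ on $(0,\infty)$ shows that $\sigma\ge0$ there. At a zero we would have $\sigma''<0$, so $\sigma>0$ on $(0,\infty)$. Replacing $n$ by $|n|$ gives another minimizer, so $|n|$ also solves (4). Hence $n\equiv0$ or $n$ has no zero. A normalized minimizer is therefore odd or has $n>0$. In both cases $v<0$ on $(-\infty,0)$.

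If $v(z)=0$ with $z\ge0$, replacing $v$ by $|v|$ on $[z,\infty)$ shows that $v\ge0$ there. Equation (3) then excludes further zeros. This gives the sign structure stated in §1.

### 3.2 Monotonicity

Let $v_i=\sigma_i-n_i$ be normalized minimizers for $a_1<a_2$. Define $u_+$ by the pair $(\max\sigma_i,\min n_i)$ on $(0,\infty)$, and $u_-$ by $(\min\sigma_i,\max n_i)$. This rearrangement does not increase the sum of the terms $\sigma^2n^2$. Therefore
$$J_{a_2}(u_+)+J_{a_1}(u_-)\le J_{a_2}(v_2)+J_{a_1}(v_1)-2h\int_0^\infty(F_2-F_1)(\sigma_1-\sigma_2)^+.$$
Hence $\sigma_1\le\sigma_2$ on $(0,\infty)$, and $u_+$ is a minimizer for $a_2$. It has the same odd part as $v_2$, so the first equation in (4) gives $\min(n_1,n_2)=n_2$.

If $\sigma_1=\sigma_2$ at some $x>0$, then (4) gives $(\sigma_2-\sigma_1)''(x)<0$, which is impossible. Thus $v_1<v_2$ on $(0,\infty)$.

Let $a_c$ be the infimum of the $a$ for which an odd minimizer exists. Since $n_2\le n_1$, all minimizers are odd for $a>a_c$. There is at most one odd minimizer. Indeed, given two distinct ones, the odd extension of $\sqrt{(\sigma_1^2+\sigma_2^2)/2}$ would have smaller energy.

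### 3.3 A balance law

For a solution $u$ of (3), set
$$p_u=hu'+u^2-\mu,\qquad\rho_u=\exp\Big(-\frac2h\int_0^xu\Big).$$
Then (3) becomes
$$hp_u'=2up_u+hG,\qquad\text{that is,}\qquad(p_u\rho_u)'=G\rho_u.\tag{5}$$

Let $v=\sigma-n$ be a minimizer with $n>0$, and let $w=\sigma+n$ be its mirror image. For $x>0$ put
$$N=\frac4h\int_0^xn,\qquad D=\rho_v-\rho_w=\rho_v(1-e^{-N})\ge N\rho_w,\qquad\gamma=\frac{hn'}n+2\sigma.$$
We have $p_w-p_v=2n\gamma$, which vanishes at $0$. So (5) gives
$$I(x):=\int_0^xGD=p_vD-2n\gamma\rho_w.\tag{6}$$

**Lemma 5.** *The functions $hn'/n$ and $\gamma$ are bounded in terms of $\|v\|_\infty$ and $\|\mu\|_\infty$ only. For large $x$ we have $\gamma<0$ and $I>0$. Under (M),*
$$\gamma<0,\quad\text{that is,}\quad hn'<-2\sigma n,\qquad\text{on all of }(0,\infty).\tag{7}$$

*Proof.* Let $m=-\mu(\infty)>0$. The odd function $\nu=hn'/n$ solves $h\nu'=Q-\nu^2$, where $Q=2(n^2+3\sigma^2-\mu)\to2m$. Since $n$ is positive and bounded, $\nu\to-\sqrt{2m}$ at $+\infty$. At an extremum of $\nu$ we have $\nu^2=Q$, which gives the bounds. At $+\infty$ we have $\gamma\to-\sqrt{2m}$ and $p_v\to m$, so $I>0$ for large $x$ by (6).

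Under (M), $G/|\mu'|$ is nonincreasing. If $G(x)>0$, then $G>0$ on $(0,x]$, so $I(x)>0$. If $G(x)\le0$, then $I$ is nonincreasing on $[x,\infty)$, and again $I(x)>0$.

At any positive zero of $r=p_w-p_v$, equations (5) and (6) now give
$$hr'=4np_v=4nI/D>0.$$
Since $r<0$ for large $x$, there can be no last positive zero. Hence $r<0$ on $(0,\infty)$. ∎

If $a\ge\sup|\mu'|/(\sqrt2f)$, then $G\le0$ on $(0,\infty)$, so $I\le0$. By the lemma, every minimizer is then odd. This completes part (a).

### 3.4 A calibration

Assume (M), and let $v,w$ be as above. The function $B(x)=\int_x^\infty6\sigma n^3$ is even and positive. By (7), $6\sigma n^3<-h(n^3)'$ for $x>0$. Therefore
$$0<\theta:=\frac{B}{hn^3}<1\quad\text{on }\mathbb R.$$
Let $\phi=n\eta$ have compact support. Using (3), and then the equation for $n$ in (4),
$$\begin{aligned}J(v+\phi)-J(v)&=\int\frac{h^2}2\phi'^2+(3v^2-\mu)\phi^2+2v\phi^3+\frac12\phi^4\\&=\int\frac{h^2}2n^2\eta'^2+\frac12n^4\eta^2(\eta-2)^2+6\sigma n^3\Big(\frac{\eta^3}3-\eta^2\Big).\end{aligned}$$
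Integrate the last term by parts, using $6\sigma n^3=-B'$. With $X=hn\eta'=h\phi'-\nu\phi$ and $Y=\phi(\phi-2n)$, we get
$$J(v+\phi)-J(v)=\frac12\int X^2+2\theta XY+Y^2.\tag{8}$$
Since $\nu$ is bounded, (8) extends by density to all $\phi\in H^1$.

If $v+\phi$ is a minimizer, then $X=Y=0$, so $\phi=0$ or $\phi=2n$. Thus whenever a non-odd minimizer exists, it and its mirror image are the only minimizers.

The normalized minimizer is therefore unique for every $a$. By compactness it is continuous in $a$, and by the sign structure so is $z$. If $0<a_c<\infty$, continuity shows that it is odd at $a=a_c$.

Finally, let $f=-\mu'/2$. Then $a_c\le\sqrt2$, and $G=\delta|\mu'|$ on $(0,\infty)$, where
$$\delta=1-a/\sqrt2.$$
Suppose $a_c=\sqrt2$, and let $a\uparrow\sqrt2$. By $C^1_{loc}$ convergence, there is a fixed large $x_0$ with $p_v(x_0)\ge m/2$. Also $D\le CD(x_0)$ on $[0,x_0]$, because $N$ increases. Then (6) and (7) give $C\delta\ge m/2$, a contradiction. ∎

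## 4. Proof of Theorem 3

We need two standard facts. The first is a Keller–Osserman bound.

**Lemma 6.** *(i) If $h^2u''=2u(u^2-M(x))-H(x)$ on $[x_0-L,x_0+L]$, then*
$$|u(x_0)|\le K+3h/L,\qquad K=2\sup\sqrt{M^+}+2\sup|H|^{1/3}.$$
*(ii) The bounded solutions of $V''=2V(V^2-1)$ on $\mathbb R$ with nonnegative second variation are $\pm1$ and $\pm\tanh(t-t_0)$.*

*Proof.* (i) Where $u\ge K$ we have $h^2u''\ge u^3$. The function $U=K+3hL/(L^2-(x-x_0)^2)$ satisfies $h^2U''\le U^3$ and blows up at the endpoints. So $u-U$ has no positive maximum. The same applies to $-u$.

(ii) The other bounded solutions are $0$ and the nonconstant periodic ones. For each of them the linearized equation has a nonzero solution with infinitely many zeros, so they are unstable. ∎

Let $y$ solve (P) on $\mathbb R$. By Lemma 6, $|y|\le C(1+\sqrt{s^-})$. The equation and interpolation give $y'=O(|s|)$ at $-\infty$ and $y'=O(\sqrt s)$ at $+\infty$. Hence $p=y'+y^2+s/2$ grows at most polynomially, and
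$$p'=2yp+\alpha+\tfrac12,\qquad p\sim s/2\ \text{ at }+\infty.$$

**1 ⇒ 2.** Suppose $y$ takes both signs arbitrarily far to the left. Then $\{y\ne0\}$ has a bounded component on which $\alpha y\ge0$. Reversing the sign of $y$ there does not increase $E_P$, so it produces another solution. This contradicts uniqueness for the initial value problem.

So $y$ has one sign near $-\infty$. For $s_j\to-\infty$ and $k_j=\sqrt{-s_j/2}$, the functions $y(s_j+t/k_j)/k_j$ subconverge to a solution as in Lemma 6(ii). The limit has one sign, so it is $\pm1$.

**2 ⇒ 1.** By the symmetry $(y,\alpha)\mapsto(-y,-\alpha)$, we may assume $y\sim-\sqrt{-s/2}$. Then $\rho=\exp(-2\int_0^sy)$ decays faster than exponentially at $-\infty$, and so
$$p\rho=(\alpha+\tfrac12)\int_{-\infty}^s\rho.$$
Since $p>0$ near $+\infty$, we conclude that $\alpha>-\frac12$ and that $p>0$ everywhere. For compactly supported $\phi$, expanding and integrating by parts gives
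$$E_P(y+\phi)-E_P(y)=\int\frac12(\phi'+2y\phi+\phi^2)^2+p\phi^2\ \ge0.\tag{9}$$

**2 ⇔ 3, and nondegeneracy.** Let $y_1,y_2\sim-\sqrt{-s/2}$ be solutions, possibly equal. Let $\phi$ be a polynomially bounded solution of
$$\phi''=Q\phi,\qquad Q=s+2(y_1^2+y_1y_2+y_2^2).$$
Since $Q\to+\infty$ at both ends, $\phi$ and $\phi'$ decay exponentially. With $\Sigma=y_1+y_2$ we have $Q=\Sigma^2-\Sigma'+p_1+p_2$. Hence
$$0=\int\phi'^2+Q\phi^2=\int(\phi'+\Sigma\phi)^2+(p_1+p_2)\phi^2,$$
and $\phi=0$. Taking $y_2=-q_\alpha$ and $\phi=y_1-y_2$ proves 2 ⇒ 3. The converse is immediate. Taking $y_1=y_2$ proves nondegeneracy. ∎

## 5. Blow-up limits and proof of Theorem 4

Let $\epsilon\to0$ and $a\to a_0>0$, and let $v$ be normalized minimizers. We pass to subsequences freely, and $c,C$ denote positive constants independent of $\epsilon$. Note that $\ell\asymp h^{2/3}$, and that $\mu(x)\asymp\xi-|x|$ on $[-\xi,\xi]$. Lemma 6 with $L=h^{2/3}$ gives
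$$|v|\le C(\sqrt{\mu^+}+h^{1/3}).\tag{10}$$

### 5.1 The edges

By (10), the functions $y^\pm$ are locally bounded. The coefficients of their equations converge to those of (P), with $\alpha=-a_0f(\xi)/(\sqrt2\mu_1)$. So they subconverge in $C^1_{loc}$, and minimality passes to the limit.

By Theorem 3 and the sign structure of $v$, we have $y^-\to q_{-\alpha}$, and one of the following holds:

- **(E1)** $\alpha>-\frac12$, $\ y^+\to-q_\alpha$, and $(z-\xi)/\ell\to s_\alpha$;
- **(E2)** $y^+\to q_{-\alpha}$ and $(\xi-z)/\ell\to+\infty$.

In (E1), the limit is negative near $-\infty$ and positive near $+\infty$. It inherits from $v$ the property of changing sign only once, which defines $s_\alpha$. In both cases $\limsup z\le\xi$.

### 5.2 The interior

Suppose points $x=x_\epsilon$ satisfy $(\xi-|x|)/\ell\to\infty$. Let $k=\sqrt{\mu(x)}$, and suppose $k(z-x)/h\to t_0\in[-\infty,\infty]$. Then $h/k^3\to0$. So (10), Lemma 6(ii) and the sign structure give
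$$k^{-1}v(x+ht/k)\to\tanh(t-t_0)\quad\text{in }C^1_{loc}.\tag{11}$$
Arguing by contradiction, we find $R_0$ such that, for small $\epsilon$,
$$|v(x)|\ge\tfrac34\sqrt{\mu(x)}\quad\text{if }|x|\le\xi-R_0\ell\text{ and }\sqrt{\mu(x)}\,|x-z|\ge R_0h.\tag{12}$$

In case (E2), put $k=\sqrt{\mu(z)}$ and $\varrho=\rho_v/\rho_v(z)$. Then
$$\varrho(z+ht/k)\to\operatorname{sech}^2t,\qquad\varrho(x)\le Ce^{-ck|x-z|/h}\ \text{ on }[0,\xi].\tag{13}$$
On $[0,(z+\xi)/2]$ the bound follows from (12), since $\mu\ge ck^2$ there. It extends to $[0,\xi]$, with $c$ halved, because $\varrho$ decreases on $(z,\infty)$.

### 5.3 Proof of (a)

Let $\mathcal E(u)=E(u)+\frac1{4\epsilon}\int(\mu^+)^2$. Then $\mathcal E(u)+a\int fu$ is the integral of a nonnegative density. On $(-\xi,\xi)$ this density equals $\frac\epsilon2u'^2+\frac1{4\epsilon}(u^2-\mu)^2$.

If $z\to\zeta$, then $v\to\operatorname{sgn}(x-\zeta)\sqrt{\mu^+}$ boundedly and almost everywhere. When $\zeta<\xi$, (11) and Fatou's lemma show that the density contributes at least $\frac{2\sqrt2}3\mu(\zeta)^{3/2}$ in the limit. So in all cases $\liminf\mathcal E(v)\ge W(\zeta)$.

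For any $\zeta'\in[0,\xi)$, take the test function
$$u=\min\big(\sqrt{\mu^+},\,\mu^+/\sqrt\epsilon\big)\tanh\big(\sqrt{\mu(\zeta')}\,(x-\zeta')/h\big).$$
Away from $\zeta'$ its density integrates to $O(\epsilon|\log\epsilon|)$. Rescaling near $\zeta'$ and dominated convergence give $\mathcal E(u)\to W(\zeta')$. Thus $W(\zeta)\le W(\zeta')$, and by continuity this also holds for $\zeta'=\xi$. ∎

### 5.4 Proof of (b)

By (a), $z\to\xi$. L'Hôpital's rule gives $a_*\le\mu_1/(\sqrt2f(\xi))$, so $G(\xi)>0$.

Suppose (E2) holds. Put $d=\xi-z\asymp k^2$ and $T=k^3/h\to\infty$. Integrate $(p_v\varrho)'=G\varrho$ over $[z-d/2,z+d/2]$. At the endpoints $|p_v|\le Ck^2$ by (11). So (13) gives
$$ch/k\le Ck^2e^{-cT},\qquad\text{that is,}\qquad c\le CTe^{-cT},$$
a contradiction. Hence (E1) holds along every subsequence, which proves the convergence statements.

Now suppose there are two distinct normalized minimizers along a sequence $\epsilon\to0$. Their difference $\phi$ solves $h^2\phi''=Q\phi$, with $Q=2(v_1^2+v_1v_2+v_2^2-\mu)$. We have $Q>0$ for $|x|>\xi$. By (12), also $Q>0$ for $|x|\le\xi-C\ell$. So $|\phi|$ attains its maximum within $C\ell$ of $\pm\xi$. Rescaling $\phi/\max|\phi|$ there gives a nonzero bounded solution of the linearization of (P). This contradicts Theorem 3. ∎

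### 5.5 Proof of (c)

If $a<a^*$, then $0$ does not minimize $W$. By (a), $a_c(\epsilon)\ge a$ for small $\epsilon$.

Let $a>a^*$, so that $z\to0$. Suppose $v$ is not odd along a sequence. L'Hôpital's rule gives $a^*\ge\lim_{x\downarrow0}|\mu'|/(\sqrt2f)$. Hence $G<0$ on some interval $(0,4b]\subset(0,\xi)$.

Since $hn'/n$ is bounded, $N(4b)\ge cn(4b)$. So (6) gives $|I(4b)|\le CD(4b)$.

On $(z,\infty)$ we have $h^2(n'v-nv')'=4\sigma wnv+hFn>0$, and $n'v-nv'\to0$ at infinity. Thus $n/v$ decreases there. Since $v\asymp1$ on $[b,4b]$, it follows that $N(4b)\le CN(2b)$. Consequently $D(4b)\le Ce^{-c/h}D(x)$ for $x\in[2b,3b]$, and
$$|I(4b)|\ge\int_{2b}^{3b}|G|D\ge ce^{c/h}D(4b).$$
This contradicts the previous bound. ∎

**Remark.** Condition (M) cannot be dropped from Theorem 1(b). Suppose $f/|\mu'|$ is strictly decreasing on $(0,\xi]$. Then $a^*<\infty$, and $W'=-\sqrt2G\sqrt\mu$ shows that $W$ has no interior minimum. For small $\epsilon$, part (a) shows that $z$ passes from above $\xi/2$ to below it, without taking that value, as $a$ runs through $[a_*/2,2a^*]$. By compactness there are at least three minimizers at the jump.

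## 6. Proof of Theorem 2

Let $\epsilon\to0$ and $a\to\sqrt2$ with $a<a_c(\epsilon)$. Then $n>0$ and $\delta\to0^+$. The limiting parameter is $\alpha=-\frac12$, so (E2) holds. Write
$$p=p_v,\qquad g=p\varrho,\qquad k=\sqrt{\mu(z)},\qquad\tau=\frac1h\int_0^z\sqrt\mu\asymp\frac zh.$$
Thus $g'=\delta|\mu'|\varrho$ on $(0,\infty)$. The function $|\mu'(x)|/x$ extends to a positive continuous function on $[0,\xi]$.

### Step 1: the edge

We have $y^+\to y=q_{1/2}$, and $(\ell/h)^2p(\xi+\ell s)\to\hat p:=y'+y^2+s/2$. By §4, $\hat p'=2y\hat p$ and $\hat p\sim s/2$ at $+\infty$. Hence $\hat p>0$ and $(\sqrt{\hat p})''=(\hat p-s/2)\sqrt{\hat p}$.

Define $q>0$ by $\hat p(s)=2^{1/3}q(-2^{-1/3}s)^2$; this is Gambier's classical transformation. Then $q$ solves (P) with $\alpha=0$, and $q\sim\sqrt{-s/2}$ at $-\infty$. By Theorem 3, $q=q_0$. Its Airy asymptotics give
$$\hat p(-R)\sqrt{R/2}\,\exp\Big(2\int_{-R}^0\sqrt{-s/2}\,ds\Big)\to\frac1{4\pi}\qquad(R\to\infty).$$
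Put $x_R=\xi-R\ell$. Since $(h/\ell)^3=2\mu_1h$, we obtain
$$\lim_{R\to\infty}\lim_{\epsilon\to0}\frac1h\,p(x_R)\sqrt{\mu(x_R)}\,e^{A(x_R)/\epsilon}=\frac{\mu_1}{2\pi}.\tag{14}$$
Also $p(\xi)\asymp h^{2/3}$. For fixed $R$ we have $g(x_R)\sim g(\xi)$, because $\hat p\exp(-2\int_0^s y)$ is constant.

### Step 2: the balance law

By (7), $n$ decreases on $(0,\infty)$. So $D(\xi)\ge N(\xi)\rho_w(\xi)\ge\frac{4\xi}hn(\xi)\rho_w(\xi)$. Then (6) gives $I(\xi)=(p(\xi)+O(h))D(\xi)$. Dividing by $\rho_v(z)$,
$$\delta K\sim g(\xi)(1-e^{-N(\xi)}),\qquad K:=\int_0^\xi|\mu'|\varrho\,(1-e^{-N}).$$
We claim that
$$1-e^{-N(\xi)}\sim1-e^{-4\tau},\qquad K\sim2h|\mu'(z)|/k.\tag{15}$$
By passing to subsequences, it suffices to treat two cases.

*Case $\tau\to\infty$.* By (12), $2n\ge-v\ge c$ on $[0,z/2]$. So $N(z/2)\to\infty$, which gives the first claim. Substitute $x=z+ht/k$ in $K$. Since $h/(kz)\to0$, the ratio $|\mu'(x)/\mu'(z)|$ tends to $1$ and is at most $C(1+|t|)$. The second claim follows from (13), dominated convergence and $\int_{\mathbb R}\operatorname{sech}^2=2$.

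*Case $\tau\to\tau_0<\infty$.* Now $\tau\sim kz/h$. In the variable $t=kx/h$, we have locally uniformly
$$\frac n{k\tau}\to\hat n(t):=\frac{\tanh(t+\tau_0)-\tanh(t-\tau_0)}{2\tau_0},$$
where $\hat n=\operatorname{sech}^2t$ if $\tau_0=0$. For $\tau_0>0$ this follows from (11). For $\tau_0=0$, (11) gives $n(0)=\int_0^zv'\sim k\tau$. Also $n'(0)=0$, and the linear equation (4) for $n$ converges to $\hat n''=(6\tanh^2t-2)\hat n$. Its solution with data $(1,0)$ is $\operatorname{sech}^2t$.

By (7), $\sigma\ge v$ and (13), we have $n\le n(0)\rho_v\le C\tau e^{-ct}$ on $[0,\xi]$. Thus $N(\xi)/\tau\to4\int_0^\infty\hat n=4$, which gives the first claim.

Next, $\varrho\to\operatorname{sech}^2(t-\tau_0)$ and $N/\tau\to4\int_0^t\hat n$. Substituting these limits gives $\varrho(1-e^{-N})/\tau\to-2\hat n'$, with domination by $Ce^{-ct}$. Therefore
$$K\sim\kappa\frac{h^2}{k^2}\,\tau\int_0^\infty(-2t\hat n')\,dt=\frac{2\kappa h^2\tau}{k^2}\sim\frac{2h|\mu'(z)|}k.$$
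This proves (15), and hence
$$\frac{2h\delta|\mu'(z)|}k\sim g(\xi)(1-e^{-4\tau}).\tag{16}$$

We also need a bound on $p$. Note that $z+h/k\le C(z+h)$. By (13) and (16),
$$\int_z^\xi g'\le C\delta(z+h)\frac hk\le Cg(\xi)\,\frac{z+h}z\min\Big(1,\frac zh\Big)\le Cg(\xi).$$
So $|g|\le Cg(\xi)$ on $[z,\xi]$, which gives
$$|p(x)|\le Ch^{2/3}\exp\Big(-\frac2h\int_x^\xi v\Big)\quad\text{on }[z,\xi].\tag{17}$$

### Step 3: from the kink to the edge

Fix a large $R$; constants in this step do not depend on it. On $[z,x_R]$ use the variable $t=\frac1h\int_z^x\sqrt\mu\in[0,T]$. Here $2T=(A(z)-A(x_R))/\epsilon\to\infty$. Put
$$V=\frac v{\sqrt\mu},\qquad P=\frac p\mu,\qquad\beta=\frac{h|\mu'|}{2\mu^{3/2}}.$$
Then $V(0)=0$, and $0\le V\le C$ by (10). The definition of $p$ reads
$$\dot V=1-V^2+P+\beta V.\tag{18}$$
Direct computation gives
$$\int_0^T\beta\,dt=\log\frac k{\sqrt{\mu(x_R)}},\qquad\sup\beta+\int_0^T\beta^2dt\le CR^{-3/2}.$$
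By (17), $|P(t)|\le CR^{-1}\exp(-2\int_t^TV)$. So $\dot V\ge\frac12$ wherever $V\le\frac12$, and thus $V\ge\frac12$ for $t\ge1$. Therefore $\sup|P|+\int_0^T|P|\le C/R$.

The function $Z=1-V$ solves $\dot Z=-(1+V)Z-P-\beta V$. Hence
$$|Z(t)|\le e^{-t}+\int_0^te^{-(t-t')}(|P|+C\beta)\,dt'.$$
This gives $|Z(T)|\le e^{-T}+C/R$. By Young's convolution inequality, it also gives $\int_0^T\beta|Z|\le C/R$.

Dividing (18) by $1+V$, we get
$$\frac d{dt}\log(1+V)=1-V+\frac\beta2+\frac{P-\beta Z/2}{1+V}.$$
Integrating over $[0,T]$,
$$\int_0^TV=T-\log2+\frac12\log\frac k{\sqrt{\mu(x_R)}}+O(R^{-1}+e^{-T}).$$
Since $\varrho(x_R)=\exp(-2\int_0^TV)$, it follows that
$$g(x_R)=\frac4k\,e^{-A(z)/\epsilon}\cdot p(x_R)\sqrt{\mu(x_R)}\,e^{A(x_R)/\epsilon}\cdot\big(1+O(R^{-1}+e^{-T})\big).$$
Let $\epsilon\to0$ and then $R\to\infty$. By (14) and $g(x_R)\sim g(\xi)$,
$$g(\xi)\sim\frac{2\mu_1h}{\pi k}e^{-A(z)/\epsilon}.$$

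### Step 4: conclusion

Insert this in (16). Since $\sqrt2-a=\sqrt2\,\delta$ and $4\tau=(A(-z)-A(z))/\epsilon$, we obtain (2).

By Theorems 1 and 4(c), $a_c<\sqrt2$ and $a_c\to\sqrt2$. For fixed small $\epsilon$, we have $z\to0$ as $a\uparrow a_c$. So we may choose $a<a_c$ with $z<\epsilon^2$ and $\sqrt2-a\le(1+\epsilon)(\sqrt2-a_c)$. For this choice $|\mu'(z)|\sim\kappa z$, and the bracket in (2) is asymptotic to $2\sqrt{2\mu(0)}\,z\,\epsilon^{-1}e^{-A(0)/\epsilon}$. This gives (1).

Finally, let $a=\sqrt2-e^{-A(\zeta)/\epsilon}$ with $0<\zeta<\xi$. By (1), $a<a_c$ for small $\epsilon$. Since $c\le(1-e^{-4\tau})/|\mu'(z)|\le C/\epsilon$, taking logarithms in (2) gives $A(z)\to A(\zeta)$. Hence $z\to\zeta$. ∎
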